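# Spectrum of an open quasi-two-dimensional electron system: conducting channels in an in-plane magnetic field of arbitrary strength and direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of conducting channels of a planar hard-wall electron waveguide is found without treating the in-plane magnetic field as a perturbation. In a wide waveguide with many occupied subbands, the surviving fraction of channels depends only on $\beta=H|\sin\theta|/R_c$, where $H$ is the thickness, $R_c$ the cyclotron radius and $\theta$ the angle between field and current. The fraction is $1-\beta^2/12$ for $\beta\le2$ and $4/(3\beta)$ for $\beta\ge2$, at all but a vanishing fraction of Fermi energies. The main step is a proof that modes whose velocity is opposite to their wavenumber are negligible. A corresponding law is proved for a single occupied subband. With many subbands, the last channel closes only near Landau filling factor one, and the Born dephasing rate is independent of the field at leading order. These results extend the weak-field theory of mode reduction and correct its angular dependence and its predicted cut-off.

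## I. Introduction

A magnetic field parallel to a dilute two-dimensional electron system can suppress its metallic conduction and turn it into an insulator [1,2]. The effect is usually ascribed to spin polarization. Real layers have finite thickness, however, so the field also acts on the orbital motion. It distorts the Fermi contour [3] and contributes to the magnetoresistance [4].

Tarasov [5,6] proposed that this orbital coupling acts mainly by closing conducting channels. He modelled the layer as a hard-wall waveguide of width $W$ and thickness $H$. Expanding in zero-field modes, he obtained for $(H/R_c)^2\ll1$ the channel number

$$
N_c\approx N_0\Big(1-\frac{H^2}{12R_c^2}\Big),\qquad N_0=\frac{k_F^2WH}{4\pi}. \tag{1}
$$

The formula was derived for a field along the current, and other orientations were argued to behave similarly. The impurity dephasing rate was found to fall as the square root of the same factor. Continued to $H=\sqrt{12}R_c$, Eq. (1) closes all channels, and such a closing was put forward as the mechanism of the transition.

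Non-perturbative counts are known in solvable geometries. In a two-dimensional hard-wall channel with a perpendicular field the subbands are monotonic [7], and a flux formula gives their number [8]. A wire with parabolic confinement is solvable for any field direction [9]. With hard walls and an oblique field the variables do not separate. Subbands may then acquire extra extrema, as they do in coupled wires [10], and these add channels that a count of thresholds misses. We know of no earlier determination of the channel number in this case.

Here we determine it for a wide waveguide at any field strength and angle, both with many occupied subbands and with one. For many subbands, Eq. (1) turns out to be correct, up to $H=2R_c$, for a field across the current. A field along the current removes no channels at leading order.

## II. The model

The waveguide is uniform along $x$ and has hard walls at $y=\pm W/2$ and $z=\pm H/2$. We call the former the side walls. Spin is ignored, $\hbar=2m=1$, and the field is measured so that $B=l_B^{-2}$ and $R_c=k_F/B$. We write $B_x=cB$ and $B_y=\sigma B$, with $c=\cos\theta$ and $\sigma=\sin\theta$. By reflection we may take $0\le\theta\le\pi/2$.

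In the gauge $\mathbf A=(B_yz,-B_xz,0)$, the modes $e^{ikx}\psi_j(y,z)$ are given by the Dirichlet eigenfunctions of

$$
h(k)=(k-B_yz)^2+(-i\partial_y+B_xz)^2-\partial_z^2 . \tag{2}
$$

The eigenvalue branches $E_j(k)$ are analytic, tend to infinity with $|k|$, and satisfy

$$
E_j'(k)=2\langle v_x\rangle_j,\qquad v_x=k-B_yz. \tag{3}
$$

The channel number $N_c(E)$ is the number of solutions of $E_j(k)=E$ with $E_j'>0$. We disregard a discrete set of threshold energies.

Call a mode *backward* if $k>0$ and $E_j'(k)<0$. Let $N_-(E)$ be the number of backward modes at energy $E$, and $N_*(E)$ the number of eigenvalues of $h(0)$ below $E$. Inversion of $(y,z)$ maps $h(k)$ to $h(-k)$, so $N_c$ equals the number of all solutions with $k>0$. Among these, upward crossings of $E$ outnumber downward ones by $N_*$. Hence, exactly,

$$
N_c=N_*+2N_-. \tag{4}
$$

By Eq. (3), backward modes have $k<B_yH/2$. With $(x)_-=\max(-x,0)$, a change of variable gives

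$$
\int_0^{E}N_-(E')\,dE'=2\int_0^{B_yH/2}dk\sum_{E_j(k)<E}\big(\langle v_x\rangle_j\big)_- . \tag{5}
$$

The diamagnetic inequality for the heat kernel [11] gives, uniformly in $k$ and position,

$$
\sum_{E_j(k)<E}|\psi_j(y,z)|^2\le \mathrm{const}\cdot E. \tag{6}
$$

We shall also need the film without side walls. Its subbands at in-plane momentum $(k,p)$ are

$$
(ck+\sigma p)^2+\varepsilon_m(\sigma k-cp), \tag{7}
$$

where $\varepsilon_m(q)$ are the Dirichlet eigenvalues of $-\partial_z^2+(q-Bz)^2$. They are even in $q$.

## III. Reduction to a classical dynamic problem

To treat many occupied subbands, measure lengths in units of $R_c$ and momenta in units of $k_F$. Put

$$
b=H/R_c,\qquad w=W/R_c,\qquad \nu=k_FR_c .
$$

The filling factor $\nu$ plays the role of the inverse Planck constant. We let $\nu\to\infty$ at fixed $b$, $w$ and $\theta$. The symbol of $h(k)/k_F^2$ is

$$
h=v_x^2+v_y^2+\xi^2,\qquad v_x=k-\sigma z,\quad v_y=p+cz, \tag{8}
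$$

where $p$ and $\xi$ are conjugate to $y$ and $z$.

Weyl's law gives $N_*(E)=\mathcal N(E)+o(N_0)$ uniformly for $E\le k_F^2$. In the original units,

$$
\mathcal N(E)=\frac{W}{4\pi}\int_{-H/2}^{H/2}\max(E-B_y^2z^2,0)\,dz . \tag{9}
$$

The component $B_x$ drops out because it only shifts $p$. We measure the deviation of the true channel number from Eq. (9) by

$$
\Delta=\limsup_{\nu\to\infty}\frac1{k_F^2N_0}\int_0^{k_F^2}|N_c(E)-\mathcal N(E)|\,dE . \tag{10}
$$

Let $\bar v_x$ be the time average of $v_x$ under the flow generated by $h/2$, with specular reflections. Let $d\Gamma=dy\,dz\,dp\,d\xi$. We now show that

$$
\Delta\le\frac4{\pi wb}\int_0^{\sigma b/2}dk\int_{h<1}(\bar v_x)_-\,d\Gamma . \tag{11}
$$

The method is that of quantum ergodicity for billiards [12,13], but no ergodicity is assumed.

Fix $k$, and let $\rho$ project onto the backward modes below $k_F^2$, extended by zero outside the cross-section. The Husimi function of $\rho$ lies between 0 and 1. No weight escapes to infinity, because the rank is $O(\nu^2)$ and the energy is bounded. Any sequence of $\nu$ therefore has a subsequence along which

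$$
(2\pi/\nu)^2\,\mathrm{Tr}(\rho\,\mathrm{Op}A)\to\int FA\,d\Gamma,\qquad 0\le F\le1,
$$

for smooth compactly supported $A$ and for $A=v_x$. By the standard support and invariance theorems ([14], Ch. 5), $F$ vanishes for $h>1$ and is invariant away from the walls.

Near a point of a wall, choose the gauge in which the normal component of the vector potential vanishes identically. Continue each eigenfunction oddly across the wall. It then solves the equation with evenly continued coefficients, which are Lipschitz and are smooth off the wall. For such a coefficient $f$, the Schur test gives

$$
\|[f,\mathrm{Op}A]\|\le \mathrm{const}\cdot\|\nabla f\|_\infty/\nu .
$$

Consider the identity $\nu\,\mathrm{Tr}(\rho[h,\mathrm{Op}A])=0$ for the continued functions. A layer of thickness $\delta$ around the wall contributes at most a constant times the weight of $\rho$ in a comparable layer. This normalized weight is $O(\delta)$ in the limit, since $F\le1$. Letting $\delta\to0$, we find that the mirror continuation of $F$ obeys the Liouville equation across the wall. This is the law of specular reflection.

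Orbits that graze a wall, hit a corner or have accumulating reflections form a null set. They carry no weight because $F$ is bounded. Thus $F$ is invariant under the billiard flow, and

$$
-\int Fv_x\,d\Gamma=-\int F\bar v_x\,d\Gamma\le\int_{h<1}(\bar v_x)_-\,d\Gamma .
$$

Insert this in Eqs. (4) and (5), and use $N_0=\nu^2wb/4\pi$. Fatou's lemma, justified by Eq. (6), gives Eq. (11).

## IV. Spectrum of the mode states

### A. Mode content with many occupied subbands

Evaluating Eq. (9) gives

$$
\mathcal N(k_F^2)=N_0\,\Phi(\beta),\qquad \beta=\frac{H\sin\theta}{R_c},\qquad
\Phi(\beta)=\begin{cases}1-\beta^2/12,&\beta\le2,\\[2pt] 4/(3\beta),&\beta\ge2.\end{cases} \tag{12}
$$

By Eq. (4), this is an asymptotic lower bound on $N_c$ at every aspect ratio. Our main result is that it is also the actual channel number, in the following sense.

**Theorem 1.**

- **(a)** For $\theta=0$ and $\theta=\pi/2$ there are no backward modes at any parameter values. Thus $N_c=N_*$ and $\Delta=0$.
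- **(b)** For every $b$, $w$ and $\theta$, $\;\Delta\le\frac{8}{3\pi}\beta^2\sqrt b$.
- **(c)** For every $b$ and $\theta$, $\;\Delta\to0$ as $w\to\infty$.

Part (b) covers weak fields at any aspect ratio: the error is smaller than the reduction $\beta^2/12$ by a factor of order $\sqrt b$. Part (c) covers a wide waveguide in a field of any strength.

*Proof of (a).* For $\theta=0$, Eq. (3) gives $E_j'=2k$. For $\theta=\pi/2$ the spectrum is $(\pi n/W)^2+\varepsilon_m(k)$, and it is known [7] that $\varepsilon_m'(q)>0$ for $q>0$. We include a short proof.

Let $\varphi$ be the normalized eigenfunction and $U=(q-Bz)^2$. Multiplying its equation by $\varphi'$ and integrating gives

$$
B\varepsilon_m'=\varphi'(H/2)^2-\varphi'(-H/2)^2 .
$$

Now measure $z$ from the minimum of $U$. Let $\chi$ be the even solution of

$$
\chi'''+4(\varepsilon_m-U)\chi'=2U'\chi,\qquad \chi(0)=1,\quad\chi'(0)=\chi''(0)=0 .
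$$

The expression $\chi\varphi'^2-\chi'\varphi\varphi'+[\chi''/2+(\varepsilon_m-U)\chi]\varphi^2$ is constant. Hence $\chi\varphi'^2$ has the same value at both walls.

For small $z>0$ we have $\chi'>0$. As long as this persists, $\chi''^2/2+2(\varepsilon_m-U)\chi'^2-2U'\chi\chi'$ decreases from zero, so $\chi'$ has no first positive zero. Therefore $\varphi'^2$ is larger at the wall nearer the minimum of $U$, as required.

*Proof of (b).* Let $F$ be the indicator of the invariant set $\{h<1,\ \bar v_x<0\}$. For $k>0$,

$$
\int_{h<1}(\bar v_x)_-\,d\Gamma=\int F(\sigma z-k)\,d\Gamma\le\sigma\int Fz\,d\Gamma .
$$

Put $f(\xi)=\xi/\eta^2$ for $|\xi|\le\eta$, and $f(\xi)=1/\xi$ otherwise. The function $\frac12f(\xi)(z^2-b^2/4)$ is continuous at all reflections, so its time derivative has zero integral against $F$. Since $|\dot\xi|\le1$ for $h<1$,

$$
\int Fz\,d\Gamma\le\int_{h<1}\Big[|z|(1-\xi f)+\tfrac12|f'|\Big(\frac{b^2}4-z^2\Big)\Big]d\Gamma
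\le\frac{2wb^2}{3}\Big(\eta+\frac b\eta\Big).
$$

The last step uses $\int(1-\xi f)d\xi=4\eta/3$, $\int|f'|d\xi=4/\eta$ and $|v_y|<1$. Setting $\eta=\sqrt b$ and using Eq. (11) proves (b).

*Proof of (c).* Let $0<\theta<\pi/2$. The Appendix shows that, for all but finitely many $k\in(0,\sigma b/2)$, the Liouville integral over the unit energy shell satisfies

$$
\int_{h=1}(\bar v_x)_-=o(w). \tag{13}
$$

Every other shell becomes the unit shell when lengths and velocities are rescaled together. Shell volumes are $O(w)$ uniformly, so dominated convergence in Eq. (11) proves (c). ∎

For $\theta=0$, Eq. (12) gives $N_0$, in disagreement with Eq. (1). The diamagnetic shift retained in Ref. [5] is cancelled, in the total count, by the inter-mode terms neglected there.

### B. Mode content with one occupied subband

We return to the original units and keep $H$, $B$ and $\theta$ fixed. For $E>\varepsilon_1(0)$, define $k_*(E)>0$ by

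$$
k_*^2\sin^2\theta+\varepsilon_1(k_*\cos\theta)=E, \tag{14}
$$

and put $k_*=0$ otherwise. Thus $2k_*$ is the central chord of the Fermi contour perpendicular to the current.

**Theorem 2.** For any $\bar E<\varepsilon_2(0)$, as $W\to\infty$,

$$
\int_0^{\bar E}\Big|N_c(E)-\frac{Wk_*(E)}{\pi}\Big|\,dE=o(W). \tag{15}
$$

*Proof.* The ratio $N_*/W$ tends to the integrated density of states of the film at $k=0$, which is $k_*/\pi$. It remains to show that the sum in Eq. (5) is $o(W)$ for each $k>0$. We may assume $\sigma>0$.

The potential $(q-Bz)^2$ is jointly convex in $q$ and $z$. The Trotter formula and the preservation of log-concavity under integration [15] therefore make $\varepsilon_1(q)$ convex. The lowest subband $\mathcal E(k,p)$ in Eq. (7) is thus convex, even, and strictly convex in $p$.

Let $p_\pm$ be the roots of $\mathcal E(k,p)=E$. Their midpoint $m(E)$ is continuous in $E$. Since $\mathcal E(-k,-p_\mp)=\mathcal E(k,p_\pm)$, convexity gives

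$$
k\,\partial_k\mathcal E+m(E)\,\partial_p\mathcal E\ge0\qquad\text{at both }p=p_\pm . \tag{16}
$$

Let $g(y)$ rise smoothly from 0 to 1 over a distance $L=\sqrt W$ from each side wall. For $E_j<\bar E$ we have $\|(h_{\rm film}-E_j)g\psi_j\|\le C/L$. Up to an error $C/(L\eta)$ in norm, $g\psi_j$ therefore consists of film states with energies within $\eta$ of $E_j$. For small $\eta$ these all belong to the lowest subband.

Put $v_y=-i\partial_y+B_xz$. On these film states, Eq. (16) bounds the expectation of $kv_x+m(E_j)v_y$ below by $-\delta(\eta)$, where $\delta(\eta)\to0$ uniformly in $j$. Also $\langle v_y\rangle_j=0$, because $v_y=\frac i2[h,y]$. The velocity operators have bounded norm on all the states involved, so

$$
k\langle v_x\rangle_j\ge-\delta(\eta)-\frac{C}{L\eta}-C\|(1-g)\psi_j\| .
$$

By Eq. (6) there are $O(W)$ modes, and $\sum_j\|(1-g)\psi_j\|=O(\sqrt{WL})$. Sum over $j$, let $W\to\infty$, and then let $\eta\to0$. ∎

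### C. Closing of the last channel

A channel exists exactly when $k_F^2$ exceeds $E_0=\min_{j,k}E_j(k)$. Removing the side walls gives $E_0\ge\varepsilon_1(0)\ge B$. The trial function $\cos(\pi y/W)\varphi(z)$ at $k=0$ gives $E_0\le\varepsilon_1(0)+\pi^2/W^2$ for every angle.

To bound $\varepsilon_1(0)$ from above, use $z^2\le(H/\pi)^2\tan^2(\pi z/H)$. The resulting Pöschl–Teller problem has ground state $\cos^s(\pi z/H)$, where $s\ge1$ and $s(s-1)=B^2(H/\pi)^4$. Its energy is $s\pi^2/H^2$. Hence, for all parameter values,

$$
B\le E_0\le\frac{\pi^2}{W^2}+\frac{\pi^2}{2H^2}+\sqrt{B^2+\frac{\pi^4}{4H^4}} . \tag{17}
$$

For $k_FH,k_FW\gg1$, the last channel therefore closes at $B\simeq k_F^2$, that is, at $\nu\simeq1$. This exceeds the field predicted by Eq. (1) by the factor $k_FH/\sqrt{12}$. Where Eq. (1) vanishes, Eq. (12) shows that at least the fraction $4/(3\sqrt{12})\approx0.38$ of the channels remains open.

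### D. Dephasing of the mode states

Add a random potential with correlator $\mathcal Q\,\delta(\mathbf r-\mathbf r')$. We treat it in the Born approximation, as in Ref. [5], but use the exact magnetic modes. The level width is

$$
\frac1{\tau_j}=\pi\mathcal Q\int|\psi_j|^2\,n(y,z;E)\,dy\,dz, \tag{18}
$$

where $n$ is the local density of states. We smooth its van Hove singularities with a continuous weight $f(E/k_F^2)\ge0$ of compact support. Denote the smoothed density by $n_f$ and its zero-field, free-space value by $n_f^0$.

The Laplace transform of $n$ is the diagonal of the heat kernel. By the Feynman–Kac–Itô formula [11], this is $(4\pi t)^{-3/2}$ times the mean of $e^{i\times\text{flux}}$ over Brownian loops, with loops that leave the waveguide counted as zero. For $t$ of order $k_F^{-2}$ and $\nu\to\infty$, the flux is of order $1/\nu$. The probability that a loop from a given interior point reaches a wall tends to zero.

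The continuity theorem for Laplace transforms then gives $n_f/n_f^0\to1$ at every interior point. The ratio is bounded by the diamagnetic inequality.

Let $1/\tau^{(0)}$ be the width obtained from $n_f^0$; without smoothing it equals $k_F\mathcal Q/4\pi$. Averaging over modes with the same weight $f$ gives

$$
\Big\langle\Big|\frac{\tau^{(0)}}{\tau_j}-1\Big|\Big\rangle
\le\frac{\int n_f\,|n_f/n_f^0-1|\,dy\,dz}{\int n_f\,dy\,dz}\longrightarrow0 . \tag{19}
$$

The factor $(1-H^2/12R_c^2)^{1/2}$ of Ref. [5] is therefore absent, in keeping with the Bohr–van Leeuwen theorem. A transverse field leaves fewer channels, but their modes are slower and the density of states is unchanged.

## V. Conclusion

We have found the channel number of a wide planar waveguide in an in-plane field of arbitrary strength and direction. It is given by Eq. (12) for many occupied subbands and by Eq. (15) for one. In both cases it equals, at leading order, the number of levels of the cross-section at zero longitudinal wavenumber.

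With many subbands, only the field component across the current closes channels, and their number eventually falls as $1/B$. Mode reduction then cannot produce an insulator at $H\sim R_c$. A weak field can still close the last channel if the Fermi level lies close to the bottom of the lowest subband.

The results have the following limits. For oblique fields the upper bounds hold on average over the Fermi energy. Theorem 1(c) takes $\nu\to\infty$ before $w\to\infty$ and gives no rate. For a fixed number of subbands greater than one and an oblique field, we have proved only $N_c\ge N_*$. The dephasing result is restricted to the Born approximation.

## Appendix: Mixing of orbits by the side walls

We prove Eq. (13). A long flight across the waveguide randomizes the phase of the motion along $z$, as in the standard map at large coupling [16,17]. The difficulty is that an orbit may hit the same side wall many times before leaving it. We must exclude the possibility that such sequences preserve a hidden integral of motion.

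Throughout, $h=1$, $c,\sigma>0$ and $|k|<\sigma b/2$. We use Ax's theorem [18] in the following form.

*If analytic functions $t_1,\dots,t_n$ of one variable are linearly independent over $\mathbb Q$ modulo constants, then the field generated over $\mathbb C$ by the $t_l$ and $e^{-it_l}$ has transcendence degree at least $n+1$.*

### 1. Motion between the side walls

Between side collisions $p$ is conserved. Put $a=ck+\sigma p$ and $u=z-\sigma k+cp$. Then

$$
\dot z=\xi,\qquad\dot\xi=-u,\qquad u^2+\xi^2=1-a^2,\qquad \dot y=v_y=\sigma a+cu. \tag{A1}
$$

The allowed momenta fill an open interval $\mathcal P$. The motion along $z$ is periodic, with period $\tau(p)\le2\pi$. The normal speeds at the top and bottom walls are $\kappa_\pm$, where

$$
\kappa_\pm^2=1-(k\mp\sigma b/2)^2-(p\pm cb/2)^2 . \tag{A2}
$$

We exclude the finitely many $k$ for which the four zeros of these two polynomials in $p$ are not distinct. In particular, $(k\mp\sigma b/2)^2\ne1$.

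Put $\omega=u+i\xi$ and $\bar\omega=u-i\xi$. Consider a flight of duration $t$, with $n_\pm$ reflections at the top and bottom, and mark its final values by primes. Integration of Eq. (A1) gives

$$
y'-y=\sigma at-c(\xi'-\xi+J),\qquad J=2n_+\kappa_+-2n_-\kappa_-, \tag{A3}
$$

$$
\omega'=\gamma e^{-it}\omega . \tag{A4}
$$

Here $\gamma$ is the product of the ratios $\bar\omega/\omega$ taken just before each reflection. It is rational in $p$ and $\kappa_\pm$.

Let $d(p)$ be the displacement along $y$ in one period. It is continuous, and analytic except at zeros of $\kappa_\pm$.

It is not constant on any interval. If it were, both $\tau$ and $e^{-i\tau}$ would be algebraic in $p$, so $\tau$ would be constant by Ax's theorem. Then $J$ would be affine in $p$, which forces $n_\pm=0$. But in that case $d=2\pi\sigma a$ is not constant.

Moreover, $d=-dI/dp$, where $I=\oint\xi\,dz$ is the area of a section of a convex body. By Brunn's theorem $\sqrt I$ is concave, and it vanishes at the ends of $\mathcal P$. Thus $d$ has exactly one zero $p_*$ and has the sign of $p-p_*$.

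### 2. Repeated collisions with one wall

Place the right wall at $y=0$. Statements about the left wall follow by inversion, which reverses $k$.

An orbit arrives with momentum $p_0$. Let its $i$th collision have normal speed $v_i$ and leave it with momentum $p_i$. Then

$$
p_i=p_{i-1}-2v_i,\qquad z_i=-\frac{p_{i-1}+p_i}{2c},\qquad \xi_i^2=1-(k-\sigma z_i)^2-v_i^2 . \tag{A5}
$$

Flight $i$, from collision $i$ to collision $i+1$, has zero displacement along $y$. Its duration satisfies $0<t_i\le\tau(p_i)$.

**Lemma 1.** Fix $p_0$. Let $r$ successive collisions depend analytically on one parameter, with $p_1$ non-constant and the reflection numbers fixed. The last collision may be tangential or at a corner. Then the functions $p_1,\dots,p_r$ are algebraically independent.

*Proof.* Suppose that $p_1,\dots,p_j$ are algebraically independent and that $t_1,\dots,t_{j-1}$ are linearly independent modulo constants. This holds for $j=1$.

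By Eqs. (A3)–(A5), $t_i$ and $e^{-it_i}$ are algebraic in $p_{i-1},p_i,p_{i+1}$. If $t_1,\dots,t_j$ are also linearly independent, Ax's theorem makes $p_1,\dots,p_{j+1}$ algebraically independent. The induction then advances. It remains to exclude a relation

$$
t_j=C+\sum_{i<j}q_it_i,\qquad q_i\in\mathbb Q .
$$

Eliminating $\xi_{j+1}$ between Eqs. (A3) and (A4) gives

$$
\frac\sigma c\,a\,t_j-J+\xi_j=\frac{\lambda\omega-\bar\omega/\lambda}{2i},\qquad\lambda=\gamma e^{-it_j}, \tag{A6}
$$

where $a$, $J$, $\gamma$ and $\omega$ refer to flight $j$ and its starting point. Substitute the supposed relation, expressing each earlier $t_i$ by Eq. (A3) and each $e^{-it_i}$ by Eq. (A4). The result is an identity between algebraic functions of the independent variables $p_1,\dots,p_j$.

For $i<j$, continue this identity to a generic point of the hyperplane $ck+\sigma p_i=0$. All the factors $\omega$ are finite and nonzero there, because $\omega\bar\omega=1-a^2$ on each flight. So $\lambda^{\pm1}$ is finite, as is each $t_l$ with $l<j$, $l\ne i$. But $t_i$ has a pole: its numerator $\xi_{i+1}-\xi_i+J$ depends on the free variable $p_{i+1}$ and cannot vanish identically. Hence every $q_i=0$, and $t_j=C>0$.

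Now $\lambda$ lies in the field $K=\mathbb C(p_1,\dots,p_j,\kappa_+(p_j),\kappa_-(p_j))$. If $\xi_j\notin K$, comparing its coefficients in Eq. (A6) gives $\lambda+\lambda^{-1}=2$, so $\lambda=1$. The flight then ends with its initial velocity $v_y=-v_j<0$, which is impossible.

For $j\ge2$ we do have $\xi_j\notin K$, since $\xi_j^2$ is a quadratic in $p_{j-1}$ with simple zeros. This leaves the case $j=1$ with $\xi_1\in K$.

A quadratic in $p_1$ with simple zeros is a square in $K$ only if it is proportional to $\kappa_+^2$ or $\kappa_-^2$. This applies to $\xi_1^2$. The automorphism reversing both $\kappa_\pm$ therefore reverses $\xi_1$, and it exchanges $\Omega=\gamma\omega$ with $\bar\Omega=\bar\omega/\gamma$. Adding Eq. (A6) to its image gives

$$
2\sigma aC/c=-(\Omega+\bar\Omega)\sin C .
$$

Thus $\Omega+\bar\Omega=2\alpha a$ with a real constant $\alpha$, and

$$
\Big(\frac{\Omega-\bar\Omega}{2i}\Big)^2=1-(1+\alpha^2)a^2
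$$

is a square in $K$. The zeros of this quadratic are centred at $-ck/\sigma$, whereas those of $\kappa_\pm^2$ are centred at $\mp cb/2$. These differ because $|k|<\sigma b/2$, a contradiction. ∎

**Lemma 2.** No orbit makes infinitely many successive transversal collisions with one side wall.

*Proof.* Suppose one does. By Eq. (A5), $\sum v_i<\infty$, so $p_i\to p_\infty$ and $z_i\to z_\infty=-p_\infty/c$. Also $|\xi_i|$ has a limit $\xi_\infty$.

If $\xi_\infty=0$, then $v_x=\pm1$ in the limit. In that case $|u|=\sigma\neq0$, and $|z_\infty|<b/2$ by our restriction on $k$. In all cases, therefore, $p_\infty\in\mathcal P$.

During flight $i$ we have $v_y=c(z-Z_i)$, with $Z_i=-p_i/c$. The flight starts just below $Z_i$ and ends just above it. There are three cases.

*(i) The point $z_\infty$ is interior to the limiting range of $z$.* The parts of a cycle above and below $Z_i$ give displacements of opposite signs, both bounded away from zero. A late flight must therefore either go directly upward or make almost a full cycle, starting and ending downward. Define

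$$
\Psi_i(v)=\int_0^v\frac{v_y\,dv_y}{c|\xi|}=\frac{v^2[1+O(v)]}{2c|\xi(Z_i)|}.
$$

The difference $\Psi_i(v_{i+1})-\Psi_i(-v_i)$ equals $0$ for a direct flight and $d(p_i)$ for an almost full cycle. If the latter occurs infinitely often, then $d(p_\infty)=0$, so $d(p_i)>0$ for all $i$. In either event $v_{i+1}\ge v_i(1-Cv_i)$ for large $i$. This is incompatible with $\sum v_i<\infty$.

In the other two cases $z_\infty$ is an end of the limiting range. Then $v_y$ has one sign on the limiting cycle, so zero net displacement forces $z(t)\to z_\infty$ along the whole orbit.

*(ii) The point $z_\infty$ lies on the top or bottom wall.* Here $\xi_\infty>0$, so the orbit can reflect from that wall at most once more while staying near it. All late flights are direct, and the preceding contradiction applies.

*(iii) The point $z_\infty$ is a turning point.* Here $|\dot\xi|\to\sigma$, so $\xi$ tends monotonically to zero within a finite time. Each flight raises $z$, so eventually $\xi>0$ and $\dot\xi<0$.

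The quantity $T=v_y^2/2+c\xi|y|$ is continuous at collisions and satisfies $\dot T=c\dot\xi|y|\ge T\dot\xi/\xi$. Thus $T/\xi$ does not decrease, and $v_i^2\ge\mathrm{const}\cdot\xi_i$. But $|v_y|$ tends to zero and changes at a rate at most $c\xi$, so $v_i=O(\xi_i^2)$. These two bounds are incompatible. ∎

### 3. The wall scattering map

Label a free orbit by $x=(p,s)$, where $s=y_0/|d(p)|$ modulo 1. Here $y_0$ is its $y$ coordinate at the bottom of a cycle, measured from the wall it approaches. The flux of Liouville measure is $d\mu\propto|d(p)|\,dp\,ds$, which we normalize to one.

The complete sequence of collisions with that wall gives a $\mu$-preserving map $x\mapsto(P(x),\Sigma(x))$. The outgoing label $\Sigma$ is measured from the same wall, so the map does not depend on $w$.

By Lemma 2, the map is defined and analytic on an open set of full measure. By Lemma 1, $\partial_sP\ne0$ almost everywhere.

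**Lemma 3.** If $G(P(p,s))=G(p)$ almost everywhere, then $G$ is constant almost everywhere.

*Proof.* Fix any $p_0>p_*$. On its free orbit, $y(t)-td/\tau$ is periodic and is largest when $z$ descends through its mean value. An orbit meeting the wall at this phase does so transversally and for the first time. The same holds for nearby orbits. We parametrize these first collisions by $(p_0,p_1)$; the flux has a positive density in these coordinates.

Keep $p_0$ fixed. Suppose that, on an interval of $p_1$, the first $i$ collisions are transversal, avoid corners and vary analytically. By Lemma 1, we can shrink the interval so that $p_i$ avoids any finite set. We avoid $p_*$, the zeros of $\kappa_\pm$, and the values for which $-p_i/c$ is an end of the range of $z$.

The next flight cannot touch the wall tangentially, or reach it at a corner, throughout a subinterval. Either event would give an algebraic relation between $p_i$ and $p_{i+1}$, contrary to Lemma 1. On a smaller closed interval, therefore, the orbit either leaves without touching the wall again or makes one more transversal collision away from the corners.

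If the second alternative occurred at every step, the nested intervals would contain an orbit forbidden by Lemma 2. So the process stops. Near some point, $P$ is then analytic in $(p_0,p_1)$, and $\partial P/\partial p_1\ne0$ by Lemma 1.

Thus $(p_0,P)$ are local coordinates, and $G(p_0)=G(P)$ forces $G$ to be almost everywhere constant near $p_0$. The left wall gives the same conclusion for every $p_0<p_*$. Finally, $P$ exchanges the two intervals, so the two constants agree. ∎

### 4. The limit of large width

Flights that return to the same wall last at most $2\pi$, at speed at most 1. For $w>4\pi$, successive crossings of the waveguide are therefore related exactly by

$$
x_{n+1}=\big(P(x_n),\ \Sigma(x_n)+w\,g(P(x_n))\big),\qquad g=-1/d . \tag{A7}
$$

**Lemma 4.** Let $x_0$ have distribution $\mu$. For fixed $n$ and $w\to\infty$, the law of $(x_0,\dots,x_n)$ converges to that of the Markov chain in which $p_{i+1}=P(x_i)$ and each new $s_{i+1}$ is independent and uniform.

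*Proof.* Let $\mathcal G$ be the open set on which $P$, $\Sigma$ and $g\circ P$ are analytic and $g'(P)\,\partial_sP\ne0$. It has full measure by the preceding subsections.

Each $x_i$ has distribution $\mu$ for every $w$. By induction on $n$, it therefore suffices to prove

$$
\int\Theta(x_0,\dots,x_{n-1})\,e^{2\pi ims_n}\,d\mu(x_0)\to0
$$

for integers $m\ne0$ and smooth $\Theta$ with compact support in $\mathcal G^n$.

Vary $s_0$ at fixed $p_0$, and put $D_i=ds_i/ds_{i-1}$ and $\alpha_i=dp_i/ds_i$. Then $\alpha_0=0$, and

$$
D_{i+1}=\Sigma_s+\alpha_i\Sigma_p+wg'(P)(P_s+\alpha_iP_p),\qquad
\alpha_{i+1}=\frac{P_s+\alpha_iP_p}{D_{i+1}} .
$$

On the support of $\Theta$, for large $w$, induction gives

$$
|D_i|\ge w/C,\qquad|\alpha_i|\le C/w,\qquad|d\alpha_i/ds_i|\le C,\qquad|dD_{i+1}/ds_i|\le Cw .
$$

One integration by parts in $s_0$ replaces $\Theta$ by a constant multiple of

$$
\frac d{ds_0}\,\frac{\Theta}{D_1\cdots D_n}=O(1/|D_n|)=O(1/w). \qquad ∎
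$$

By Lemma 3, the limiting stationary Markov chain is ergodic. Let $\phi(p)$ be bounded and continuous with zero $\mu$-mean. Let $f_w$ be any function with $0\le f_w\le1$ that is invariant under Eq. (A7). Then

$$
\Big|\int f_w\phi\,d\mu\Big|\le\Big\|\frac1N\sum_{n<N}\phi(p_n)\Big\|_{L^2(\mu)} .
$$

Let $w\to\infty$ using Lemma 4, and then $N\to\infty$ using the mean ergodic theorem. The right side tends to zero. Hence every weak limit of $\bar f_w(p)=\int_0^1f_w\,ds$ is a nonnegative constant.

Now let $F$ be the indicator of $\{\bar v_x<0\}$ on the energy shell. At distances greater than $2\pi$ from the side walls, $F$ equals such an invariant function $f_w(p,s)$. The Liouville measure is $dy\,dp\,dt$, where $t$ is the time along a cycle. At fixed $p$ and $t$, the function $F$ is periodic in $y$, with period $|d|\le2\pi$ and mean $\bar f_w(p)$. Consequently,

$$
-\int_{h=1}(\bar v_x)_-=\int_{h=1}Fv_x=w\int_{\mathcal P}\bar f_w(p)\Big(\oint v_x\,dt\Big)dp+O(1).
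$$

Every limit point of the last integral over $\mathcal P$ is a nonnegative multiple of

$$
\int_{\mathcal P}dp\oint v_x\,dt=2\pi\int_{|z|<b/2,\ |k-\sigma z|<1}(k-\sigma z)\,dz .
$$

This is nonnegative for $k>0$. Since $\int(\bar v_x)_-$ is itself nonnegative, it must be $o(w)$, which proves Eq. (13).
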